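\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Toric semigroup C*-algebras and Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cuntz's formula for the $K$-theory of the left regular C*-algebra of a finitely generated subsemigroup of $\Zz^2$. It reduces the formula to a computation with Laurent polynomials.
\end{abstract}
\maketitle

\section{Introduction}
Let $S\subset\Zz^2$ be a finitely generated semigroup with $S-S=\Zz^2$ and $S\cap(-S)=\{0\}$. Translation by $s\in S$ is an isometry $\lambda(s)$ of $\ell^2S$, and these isometries generate the left regular C*-algebra $C^*_\lambda S$. Cuntz \cite{Cu} proved that
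$$K_0(C^*_\lambda S)\cong S/F\oplus\Zz,\qquad K_1(C^*_\lambda S)=0,$$
where $F$ is the sum of the two one-dimensional faces of $S$. The saturated case, in which $S$ consists of all lattice points of a cone, is due to Park and Schochet \cite{PaSc}; see also \cite{Ji}.

The proof in \cite{Cu} determines a composition series of $C^*_\lambda S$, computes an index map by counting translates of faces, and constructs a copy of $C^*_\lambda\Nz^2$ inside $C^*_\lambda S$. A comparison of two long exact sequences then gives the image of the Bott element under the boundary map.

The proof in this note needs none of these steps, and it applies to every $S$ as above, saturated or not. The algebra $C^*_\lambda S$ is a full corner in $D\rtimes\Zz^2$, where $D$ is generated by the characteristic functions of the translates of $S$. We read the elements of $K_0(D)$ as formal Laurent series. They have a common denominator, and the main observation is that their numerators form a very simple ideal $I$ of $\Zz[x^{\pm1},y^{\pm1}]$. It consists of the polynomials whose coefficients have the same sum on every coset of $F-F$. From this description one sees in a few lines that $1-x,1-y$ is a regular sequence on $I$, with quotient $S/F\oplus\Zz$. The Pimsner--Voiculescu sequence then gives both $K$-groups, and no boundary map has to be computed.

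The full corner is taken from Cuntz, Echterhoff and Li \cite[\S4]{CEL}, who follow Laca \cite{La}. Computing the $K$-theory of a crossed product by $\Zz^2$ from the $K_0$-group of the coefficient algebra is a standard technique, see e.g.\ \cite{RoSt}. Li and Norling \cite{LiNo} have a general method, based on resolutions of the coefficient algebra, for semigroups which fail the independence condition of \cite{CEL}. Replacing a Hilbert series by its numerator is a familiar device from commutative algebra \cite{MiSt}. We use no result of \cite{Cu} without proving it.

\section{Toric semigroups and Laurent polynomials}
Throughout, $S$ is as in the introduction, $G=\Zz^2$, and all semigroups, including $\Nz$, contain $0$. A face of $S$ is a subsemigroup $T$ which contains $s,s'\in S$ whenever it contains $s+s'$. It is one-dimensional if $T-T\cong\Zz$.

We recall the usual description of these faces. The real cone spanned by $S$ contains no line. Otherwise some non-zero generators would satisfy a linear relation with positive coefficients, which can be taken integral, contrary to $S\cap(-S)=\{0\}$. The cone is therefore a sector of angle less than $\pi$, and its boundary rays meet $S$ in two one-dimensional faces $F_1,F_2$. There are no others: a face containing a non-zero element of $F_i$ contains $F_i$, and every element of $S\setminus(F_1\cup F_2)$ has a multiple $f_1+f_2$ with $0\ne f_i\in F_i$.

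Let $a_i$ be the generator of the group $F_i-F_i$ for which $F_i\subset\Nz a_i$ (the `asymptotic generator' of \cite{Cu}). Put
$$F=F_1+F_2,\qquad L=F-F=\Zz a_1\oplus\Zz a_2,\qquad n=|G/L|.$$
In the quotient $S/F$, two elements $s,s'$ are identified if $s+f=s'+f'$ for some $f,f'\in F$. We write $g\in G$ as $g_1a_1+g_2a_2$ with $g_1,g_2\in\frac1n\Zz$, and set $Q_c=\{g\in G: g_1,g_2\ge c\}$. Thus $S\subset Q_0$. The following elementary facts also appear in \cite{Cu}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The sets $\Nz a_i\setminus F_i$ are finite.
\item $S/F\cong G/L$.
\item $Q_c\subset S$ for large $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $a_i\in F_i-F_i$, there is $k\ge1$ with $ka_i,(k+1)a_i\in F_i$. Every integer $\ge k^2$ lies in $\Nz k+\Nz(k+1)$.

(2) The map $S/F\to G/L$ is injective by definition. Its image is a subsemigroup generating the finite group $G/L$, and so it is all of $G/L$.

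(3) By (2) we can choose $n$ elements of $S$ representing the cosets of $L$. Let $g\in Q_c$ have representative $s$. Then $g-s$ has integer coordinates, and these are uniformly large if $c$ is large. In that case $g-s\in F$ by (1).
\end{proof}

Let $R=\Zz[x^{\pm1},y^{\pm1}]$ be the group ring of $G$, and write $t^g$ for the monomial with exponent $g\in G$. We identify $R$ with the finitely supported functions $G\to\Zz$. It acts on all functions $G\to\Zz$ by $(t^vf)(g)=f(g-v)$. Let $M$ be the additive group generated by the characteristic functions $1_X$ of the sets
\begin{equation}\label{X}
X=\bigcap_{v\in V}(v+S),\qquad V\subset G\text{ finite and non-empty}.
\end{equation}
Then $M$ is an $R$-module, and it is closed under pointwise products.

For $p\in R$, let $\bar p:G/L\to\Zz$ be the function obtained by summing $p$ over each coset. The map $p\mapsto\bar p$ is the quotient map $R\to\Zz[G/L]$, so its kernel is the ideal $J=(1-t^{a_1},1-t^{a_2})$. We put
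$$I=\{p\in R:\bar p\text{ is constant}\},\qquad \Delta=(1-t^{a_1})(1-t^{a_2}).$$

\begin{lemma}\label{numerator}
The map $f\mapsto\Delta f$ is an isomorphism of $R$-modules $M\to I$. The element $h=\Delta1_S$ satisfies $\bar h\equiv1$, so that $I=J\oplus\Zz h$ as a group.
\end{lemma}
\begin{proof}
Let $X$ be as in \eqref{X}. Then $X+S\subset X$, and by Lemma \ref{basic}(3) there is $c>0$ with $Q_c\subset X\subset Q_{-c}$. We claim that
$$\big((1-t^{a_1})1_X\big)(g)=1_X(g)-1_X(g-a_1)$$
vanishes for large $|g_1|$, uniformly in $g_2$. It vanishes if $g_1<-c$ or $g_2<-c$, and also if $g_1\ge c+1$ and $g_2\ge c$. This leaves the strip $|g_2|\le c$, which consists of finitely many cosets of $\Zz a_1$. By Lemma \ref{basic}(1), if such a coset meets $X$, then all its points with large $g_1$ lie in $X$. This proves the claim. Applying $1-t^{a_2}$, we see that $\Delta1_X$ vanishes for large $|g_1|$. By symmetry it vanishes for large $|g_2|$ as well, so it has finite support. Hence $\Delta M$ is an ideal of $R$.

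Every $f\in M$ is supported in some $Q_{-c}$, so telescoping gives
$$f(g)=\sum_{j,k\ge0}(\Delta f)(g-ja_1-ka_2).$$
In particular $\Delta$ is injective on $M$. If $g_1$ and $g_2$ are large, the right-hand side is the sum of $\Delta f$ over the whole coset $g+L$. Taking $f=1_X$ we get $\overline{\Delta1_X}\equiv1$. Thus $\bar h\equiv1$ and $h\in\Delta M\subset I=J\oplus\Zz h$.

It remains to show that $J\subset\Delta M$. Fix a finite generating set $E$ of $S$, and let $T$ be one of the faces $\{0\},F_1,F_2$. Then $S\setminus T$ is the union of the sets $s+S$ with $s\in E\setminus T$. So $1_T$ is the pointwise product of the corresponding functions $1_S-1_{s+S}$, and lies in $M$. The case $T=\{0\}$ shows that $M$ contains all finitely supported functions. By Lemma \ref{basic}(1), the other two cases then show that $M$ contains $1_{\Nz a_1}$ and $1_{\Nz a_2}$. Their images under $\Delta$ are $1-t^{a_2}$ and $1-t^{a_1}$, which generate $J$.
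\end{proof}

\begin{lemma}\label{regular}
Multiplication by $1-x$ is injective on $I$, and multiplication by $1-y$ is injective on $I/(1-x)I$.
\end{lemma}
\begin{proof}
The first assertion holds because $R$ is a domain. Suppose that $(1-y)p=(1-x)q$ with $p,q\in I$. Setting $x=1$ shows that $p=(1-x)r$ for some $r\in R$, and then $q=(1-y)r$. The functions $\bar p=(1-x)\bar r$ and $\bar q=(1-y)\bar r$ on the finite set $G/L$ are constant and have sum $0$, so they vanish. Hence $\bar r$ is translation invariant, which means that $r\in I$.
\end{proof}

Let $\fm=(1-x,1-y)$ be the ideal of all $p\in R$ which vanish at $x=y=1$.

\begin{lemma}\label{quotient}
$I/\fm I\cong G/L\oplus\Zz$, where the summand $\Zz$ is generated by $h$.
\end{lemma}
\begin{proof}
Since $\bar h$ is constant, we have $\fm h\subset J$ and therefore
$$I/\fm I=J/(\fm J+\fm h)\oplus\Zz h.$$
Let $\nabla p\in\Zz^2=G$ be the gradient of $p\in R$ at $x=y=1$, so that $\nabla t^g=g$. As $J\subset\fm$, the product rule gives $\nabla(\fm J)=0$. Since $R/\fm=\Zz$, the group $J/\fm J$ is generated by $t^{a_1}-1$ and $t^{a_2}-1$, and $\nabla$ maps these to the basis $a_1,a_2$ of $L$. So $\nabla$ induces an isomorphism $J/\fm J\to L$.

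The value of $h$ at $x=y=1$ is $n$, because $\bar h\equiv1$. The product rule now gives $\nabla(\fm h)=n\nabla(\fm)=nG$, whence
$$J/(\fm J+\fm h)\cong L/nG.$$
In a suitable basis of $G$ we have $L=d_1\Zz\oplus d_2\Zz$ with $d_1d_2=n$. Thus $L/nG\cong\Zz/d_2\oplus\Zz/d_1\cong G/L$.
\end{proof}

\section{The $K$-theory of the regular C*-algebra}
Let $D\subset\ell^\infty G$ be the C*-algebra generated by the projections $1_{g+S}$, $g\in G$, and let $u_g$ be translation by $g$ on $\ell^2G$. The natural representation of $D\rtimes G$ on $\ell^2G$ is faithful, because compression to the diagonal implements the faithful conditional expectation onto $D$. We can therefore identify $D\rtimes G$ with the closed span of the operators $fu_g$, where $f\in D$, $g\in G$.

\begin{lemma}[{cf.\ \cite[\S4]{CEL}}]\label{corner}
The projection $e=1_S$ is full in $D\rtimes G$, and $e(D\rtimes G)e=C^*_\lambda S$.
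\end{lemma}
\begin{proof}
The closed ideal generated by $e$ contains all $u_geu_g^*=1_{g+S}$, so $e$ is full. For $s\in S$ we have $\lambda(s)=u_se=eu_se$, so the corner contains $C^*_\lambda S$. Conversely, if $g=s-s'$ with $s,s'\in S$, then $C^*_\lambda S$ contains $eu_ge=\lambda(s')^*\lambda(s)$ and its range projection $e1_{g+S}$. It thus contains $eD$, and hence all the elements $efu_ge=(ef)(eu_ge)$.
\end{proof}

We use two general facts from $K$-theory. First, the inclusion of a full corner in a separable C*-algebra induces an isomorphism of $K$-groups, as follows from \cite{Br}. Second, let $\alpha$ be an automorphism of a C*-algebra $A$ with $K_1(A)=0$. Then the Pimsner--Voiculescu exact sequence (\cite{PV}, \cite[Theorem 10.2.1]{Bl}) reads
\begin{equation}\label{PV}
0\to K_1(A\rtimes_\alpha\Zz)\to K_0(A)\xrightarrow{1-\alpha_*}K_0(A)\xrightarrow{\iota_*}K_0(A\rtimes_\alpha\Zz)\to0,
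\end{equation}
where $\iota$ is the inclusion.

\begin{theorem}[Cuntz \cite{Cu}]
Let $S\subset\Zz^2$ be a finitely generated semigroup with $S-S=\Zz^2$ and $S\cap(-S)=\{0\}$, and let $F$ be the sum of its two one-dimensional faces. Then
$$K_0(C^*_\lambda S)\cong S/F\oplus\Zz,\qquad K_1(C^*_\lambda S)=0.$$
\end{theorem}
\begin{proof}
Finitely many of the projections $1_{g+S}$ generate a finite-dimensional subalgebra of $D$. Its $K_0$-group is the group of integer-valued functions in it, and by inclusion--exclusion this group is spanned by the products of the given projections. Passing to the inductive limit, we get $K_1(D)=0$ and $K_0(D)=M$, compatibly with translations. By Lemma \ref{numerator}, $K_0(D)\cong I$ as an $R$-module.

Write $D\rtimes G=B\rtimes\Zz$ with $B=D\rtimes\Zz$, where the inner copy of $\Zz$ acts by $x$ and the outer one by $y$. The sequence \eqref{PV} and the first half of Lemma \ref{regular} give
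$$K_1(B)=0,\qquad K_0(B)\cong I/(1-x)I.$$
The inclusion $D\to B$ is equivariant for the outer copy of $\Zz$, whose generator therefore acts on $K_0(B)$ as multiplication by $y$. Now \eqref{PV} and the second half of Lemma \ref{regular} give
$$K_1(D\rtimes G)=0,\qquad K_0(D\rtimes G)\cong I/\fm I.$$
By Lemma \ref{corner} these are the $K$-groups of $C^*_\lambda S$, and $I/\fm I\cong S/F\oplus\Zz$ by Lemmas \ref{quotient} and \ref{basic}(2).
\end{proof}

\begin{remark}
The proof also gives generators. The class of the unit corresponds to $h$ and generates the summand $\Zz$. Since $\Delta R\subset\fm J$, finitely supported functions have class $0$. So the projections onto $\ell^2F_1$ and $\ell^2F_2$ have the same classes as $1_{\Nz a_1}$ and $1_{\Nz a_2}$, namely $-a_2$ and $-a_1$ in $L/nG$. They therefore generate the torsion subgroup, as was observed in \cite{Cu}.
\end{remark}

\end{document}
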